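\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\sm}{\smallsetminus}
\newcommand{\Si}{\Sigma}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ConG}{\mathscr{C}}
\newcommand{\vConG}{\mathscr{V}\!\mathscr{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conv}{Conventions}

\begin{document}
\title{Towers and virtual concordance of classical knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 57K12, Secondary: 57K10}
\keywords{Concordance, slice knot, virtual knot, tower of coverings.}

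\begin{abstract}
Boden and Nagel proved that virtually concordant classical knots are
classically concordant. We give a short proof of their theorem. An elementary
induction on covering spaces moves the concordance into the thickening of a
compact simply connected $3$-manifold, and a single application of the
Poincar\'e conjecture then makes it classical.
\end{abstract}

\maketitle

\section{Introduction}
Classical knots sit inside Kauffman's theory of virtual knots~\cite{Ka99}, and
by a theorem of Goussarov, Polyak, and Viro, distinct classical knots stay
distinct there~\cite[Theorem 1.B]{GPV00}. Turaev~\cite[Section 2.2]{Tu08} and
Kauffman~\cite[p.~336]{Ka15} asked whether distinct concordance classes also
stay distinct. Boden and Nagel~\cite{BN17} showed that they do, and the purpose
of this paper is to give a simpler proof.

\begin{thmintro}[Boden--Nagel]
Virtually concordant classical knots are classically concordant.
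\end{thmintro}

A virtual concordance lies in $W\times I$, where $W$ is an oriented
$3$-manifold with no restriction on its topology. Boden and Nagel reduce to the
case of a slice disk, lift the disk to the universal cover, and embed the
universal cover of $W$ in the $3$-ball. To construct the embedding they
decompose $W$ into primes, and they identify the covers of the prime pieces
using geometrisation, the classification of the eight geometries, and a theorem
of Hass, Rubinstein, and Scott~\cite{HRS89}. They then assemble these covers, in
general infinitely many, using Zorn's lemma, the Schoenflies theorem, and the
connectedness of $\Diff^+(S^2)$. The later versions of the theorem for local
knots, \cite[Proposition 2.9]{NOPP19} and \cite[Proposition 2.2]{KR21}, rely on
the same embedding.

The earlier result closest to our approach is due to Flapan, Howards, Lawrence,
and Mellor~\cite[Proposition 2]{FHLM06}, who deduce from the Poincar\'e
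conjecture that compact subsets of simply connected $3$-manifolds embed in
$S^3$. Their paper concerns spatial graphs, but their argument can be
substituted for the embedding above, so it already shows implicitly that full
geometrisation is unnecessary. It finds compressing disks by the loop theorem
and an innermost circle argument, and it then runs an induction with three
cases, two of which require re-embedding a $1$-handle.

The proof given here uses no loop theorem, no prime decomposition, and no
cutting along surfaces. We cover the projection of the concordance by finitely
many balls and lift them to the universal cover of their union. Unless the
union is already simply connected, the lifted balls overlap less than before,
so after finitely many steps we reach a compact simply connected $3$-manifold.
As in both earlier arguments, we then need the Poincar\'e conjecture. It is the
only result from $3$-manifold theory that we use.

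The induction is a version of the ascending half of Papakyriakopoulos's tower
construction~\cite{Pa57}, which Howie adapted to maps of
complexes~\cite{Ho81}. The idea of changing the $3$-manifold by a covering while
keeping the $I$-coordinate comes from~\cite{BN17}, and one dimension lower,
coverings of surfaces were applied to virtual knots by Turaev~\cite{Tu08} and
Manturov~\cite{Ma13}. Our contribution is the observation that the tower
applies to a capped-off concordance and that the classical concordance is
already present at the top. The descent, which is the harder half of the proofs
of Dehn's lemma and the loop theorem, is never needed.

The paper is arranged as follows. Subsections~\ref{subsec:stable}
and~\ref{subsec:conc} contain the definitions, and the whole proof is in
Subsection~\ref{subsec:proof}. In Section~\ref{sec:group}, we recover the
embedding of the classical concordance group $\ConG$ in the virtual concordance
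group~$\vConG$.

\begin{conv}
Knots are oriented, and manifolds, embeddings, and concordances are smooth.
Simply connected spaces are understood to be connected. We write $I=[-1,1]$.
\end{conv}

\section{Virtual knots and concordance}
We begin by fixing the geometric description of virtual knots and their
concordances, which is the only one used in the proof.

\subsection{Stable equivalence}\label{subsec:stable}
A \emph{knot in a thickened surface} is an embedded circle $K$ in the interior
of $\Si\times I$, where $\Si$ is a closed, connected, oriented surface.

\begin{definition}
\emph{Stable equivalence} is the equivalence relation on such knots generated by
\begin{enumerate}
\item isotopy of $K$ in $\Si\times I$;
\item applying $\varphi\times\id_I$ for an orientation-preserving
diffeomorphism $\varphi\colon\Si\to\Si'$;
\item adding an oriented handle to $\Si$ along two disks that miss the
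projection of~$K$.
\end{enumerate}
A \emph{virtual knot} is a stable equivalence class.
\end{definition}

Carter, Kamada, and Saito~\cite{CKS02} showed that this agrees with the
definition by diagrams. Identify $S^2\times I$ with a neighbourhood of the
equator of $S^3$. Every knot in $S^3$ can be isotoped into this neighbourhood,
and the virtual knots arising in this way are called \emph{classical}.

\subsection{Virtual concordance}\label{subsec:conc}
The following definition is Turaev's~\cite[Section 2.1]{Tu08}.

\begin{definition}\label{def:conc}
Knots $K_0\subset\Si_0\times I$ and $K_1\subset\Si_1\times I$ are
\emph{virtually concordant} if there are a connected oriented $3$-manifold $W$
with $\partial W=-\Si_0\sqcup\Si_1$ and a properly embedded oriented annulus
$A\subset W\times I$ with oriented boundary $K_1-K_0$. A knot that is virtually
concordant to the unknot is \emph{virtually slice}.
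\end{definition}

Virtual concordances can be reversed and stacked, and each of the three moves
above is realised by one: take the trace of the isotopy, the mapping cylinder
of~$\varphi$, or $\Si\times[0,1]$ with a $1$-handle attached. Virtual
concordance is therefore an equivalence relation on virtual knots, and it may be
tested on any representatives.

\subsection{Virtual concordance of classical knots}\label{subsec:proof}
Suppose $K_0,K_1\subset S^2\times I$ cobound a classical concordance in
$S^3\times[0,1]$. Its projection to $S^3$ is compact and has measure zero, so it
misses a small ball in each component of $S^3\sm(S^2\times I)$. Enlarging these
two balls by a diffeomorphism of $S^3$ that fixes the knots, we move the
concordance into $(S^2\times I)\times[0,1]$. It is then a virtual concordance
with $W=S^2\times[0,1]$. This is the easy direction of the main theorem.

\begin{theorem}\label{thm:main}
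Two knots $K_0,K_1\subset S^2\times I\subset S^3$ are virtually concordant
exactly when they are concordant in $S^3$.
\end{theorem}

\begin{corollary}\label{cor:slice}
For classical knots, virtual sliceness is equivalent to sliceness.
\end{corollary}

\begin{proof}
Take $K_1$ to be the unknot.
\end{proof}

For the other direction, we quote two results.
\begin{itemize}
\item \emph{The Poincar\'e conjecture}, proved by Perelman;
see~\cite[Corollary 0.2]{MT07}. Every closed simply connected $3$-manifold is
diffeomorphic to $S^3$.
\item \emph{The disk theorem}~\cite{Pa60}; see~\cite[Chapter 8, Section 3]{Hi76}.
If $e,e'\colon D^3\sqcup D^3\to S^3$ are orientation-preserving embeddings, then
$e'=\theta\circ e$ for some orientation-preserving diffeomorphism $\theta$ of
$S^3$. This is elementary, and it holds in the same way in all higher
dimensions.
\end{itemize}

The Poincar\'e conjecture cannot be applied to $W$, which need not be simply
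connected, or to its universal cover, which need not be compact. The first lemma
supplies a manifold with both properties.

\begin{lemma}\label{lem:tower}
Let $X$ be a simply connected finite simplicial complex, and let
$f\colon X\to M$ be a continuous map to a $3$-manifold without boundary. Then
$f$ factors as
\[ X\xrightarrow{\ g\ }V\xrightarrow{\ p\ }M, \]
where $V$ is the interior of a compact simply connected $3$-manifold, $g$ is
continuous, and $p$ is a local diffeomorphism.
\end{lemma}

\begin{proof}
Subdivide $X$ so finely that each of its closed simplices $X_1,\dots,X_n$
satisfies $f(X_i)\subset\Int B_i$ for some embedded closed $3$-ball
$B_i\subset M$. Perturb the balls so that their boundary spheres are in general
position, meaning that the spheres through any given point have linearly
independent normals there. We call such a list $B_1,\dots,B_n$ a \emph{ball
system} for $f$. Each $B_i\cap B_j$ is a compact manifold with corners, so the
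number of overlaps
\[ c=\sum_{i<j}\big|\pi_0(B_i\cap B_j)\big| \]
is finite. Keeping the triangulation of $X$ fixed, we prove the lemma for all
$M$ and $f$ admitting a ball system, by induction on $c$.

The union $N=B_1\cup\dots\cup B_n$ is connected, because every $B_i$ meets the
connected subset $f(X)$. By general position, $M\sm\bigcup_i\Int B_i$ is a
manifold with corners. Adding a collar of its boundary to $N$ and rounding the
corners, we get a compact $3$-manifold in $M$ whose interior $U$ deformation
retracts onto $N$. If $U$ is simply connected, take $V=U$ and $g=f$, and let $p$
be the inclusion.

Suppose $U$ is not simply connected, and let $q\colon M'\to U$ be its universal
cover. Since $X$ is simply connected, $f$ lifts to a map $f'\colon X\to M'$. The
covering is trivial over the ball $B_i$, and the connected set $f'(X_i)$ lies in
a single sheet $B_i'$ over it. As $q$ is a local diffeomorphism,
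$B_1',\dots,B_n'$ is a ball system for $f'$. Let $c'$ be its number of overlaps,
and let $s_i\colon B_i\to B_i'$ be the inverse of $q|_{B_i'}$.

The map $q$ carries $B_i'\cap B_j'$ homeomorphically onto the subset of
$B_i\cap B_j$ on which $s_i=s_j$. By uniqueness of lifts, this subset is a union
of components of $B_i\cap B_j$. Hence $c'\leq c$. If $c'=c$, then the $s_i$
agree on all overlaps and define a continuous section of $q$ over $N$. The
homotopy equivalence $N\hookrightarrow U$ then factors through the simply
connected space $M'$, contrary to our assumption on $U$. So $c'<c$; in
particular, this case does not arise when $c=0$. By induction $f'$ has a
factorisation $p'\circ g$ of the required kind, and we set $p=q\circ p'$.
\end{proof}

The second lemma is a familiar form of the Poincar\'e conjecture.

\begin{lemma}\label{lem:sphere}
A compact simply connected $3$-manifold $P$ embeds in $S^3$.
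\end{lemma}

\begin{proof}
The manifold $P$ is orientable, so $H_2(P,\partial P)\cong H^1(P)=0$. Since also
$H_1(P)=0$, the exact sequence of the pair gives $H_1(\partial P)=0$. Thus
$\partial P$ consists of spheres. Filling them with balls yields a closed simply
connected $3$-manifold, which is $S^3$ by the Poincar\'e conjecture.
\end{proof}

An annulus is not simply connected, but it becomes so once its ends are capped
off. This lets us apply the lemmas directly to a concordance.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A\subset W\times I$ be a virtual concordance from $K_0$ to $K_1$. The
manifolds $W$ and $S^2\times[0,1]$ have the same oriented boundary. Attach the
same pair of balls $D=D^3\sqcup D^3$ to each of them, to form oriented manifolds
\[ M=W\cup D\qquad\text{and}\qquad Y=(S^2\times[0,1])\cup D\cong S^3. \]
The subset
\[ X=(D\times I)\cup A\ \subset\ M\times I \]
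consists of two $4$-balls joined by an annulus, which is attached along a smooth
knot in the boundary of each. It can therefore be triangulated as a finite
complex. Collapsing each $4$-ball to a point shows that $X\simeq S^2$, so $X$ is
simply connected.

Write the inclusion $X\to M\times I$ as $(f,h)$. By Lemmas~\ref{lem:tower}
and~\ref{lem:sphere}, there are a connected open set $V\subset Y$, a continuous
map $g\colon X\to V$, and a local diffeomorphism $p\colon V\to M$ with
$f=p\circ g$.

We first normalise $g$ on the caps. The fibres of $p$ are discrete, so for
$y\in D$ the point $e(y)=g(y,t)$ does not depend on $t\in I$. The map
$e\colon D\to V$ is a continuous section of $p$, and hence a smooth embedding.
As $V$ is connected and $M$ is oriented, we may assume, after reflecting $Y$ if
necessary, that $p$ preserves orientation everywhere. Then $e$ preserves
orientation on both balls. By the disk theorem, there is a diffeomorphism
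$\theta$ of $Y$ such that $\theta\circ e$ is the inclusion $D\subset Y$. Replace
$V$, $g$, and $p$ by $\theta(V)$, $\theta\circ g$, and $p\circ\theta^{-1}$.

Now the map
\[ G=(g,h)\colon X\longrightarrow V\times I\subset Y\times I \]
is the identity on $D\times I$, and $(p\times\id_I)\circ G$ is the inclusion of
$X$ in $M\times I$. It follows that $G$ is injective and, since $p$ is a local
diffeomorphism, that $G|_A$ is a smooth embedding. By injectivity, $G(A)$ meets
$D\times I$ only in $K_0\sqcup K_1$, and it is transverse to
$\partial D\times I$ there because $A$ is. So $G(A)$ is a properly embedded
annulus in
\[ (S^2\times[0,1])\times I\ \cong\ (S^2\times I)\times[0,1]
   \ \subset\ S^3\times[0,1] \]
with oriented boundary $K_1\times\{1\}-K_0\times\{0\}$. This is a classical
concordance.
\end{proof}

\begin{remark}
Virtual sliceness of $K\subset S^2\times I$ can also be expressed by a disk
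$\Delta\subset W\times I$ with $\partial W=S^2$. The proof applies to this
formulation with a single cap $D=D^3$ and $X=(D\times I)\cup\Delta$, and it
produces a slice disk in $(Y\sm\Int D)\times I\cong D^4$.
\end{remark}

\section{The virtual knot concordance group}\label{sec:group}
For completeness, we derive the consequence for concordance groups that was
obtained in~\cite{BN17}.

A \emph{long virtual knot} is represented by a virtual knot diagram in the plane
that runs along the $x$-axis outside a compact set. Two long virtual knots are
\emph{concordant} if they are related by compactly supported planar isotopies,
generalised Reidemeister moves, births, deaths, and saddles which together trace
out a strip~\cite{Ka15}. Concatenation makes the set $\vConG$ of concordance
classes into a group~\cite[Section 5.2]{Tu08}, and viewing a classical knot as a
long knot defines a homomorphism $\psi\colon\ConG\to\vConG$.

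\begin{corollary}
The kernel of $\psi\colon\ConG\to\vConG$ is trivial.
\end{corollary}

\begin{proof}
Suppose the long knot associated to a classical knot $K$ is concordant to the
$x$-axis. All the moves take place in one large disk, and closing the diagrams
outside that disk gives a diagrammatic concordance from $K$ to the unknot.
Diagrammatic concordance agrees with Definition~\ref{def:conc}
by~\cite[Lemma 12]{CKS02}. So $K$ is virtually slice, and it is slice by
Corollary~\ref{cor:slice}.
\end{proof}

We end with two questions that the argument leaves open. The first is whether a
classical knot can bound a surface of smaller genus in some oriented
$W\times I$ than in $D^4$; see~\cite[Section 2]{KR21} and~\cite{PWY26} for
partial results. For a surface of positive genus the complex $X$ is not simply
connected, and the lift $f'$ need not exist.

The second is whether Theorem~\ref{thm:main} can be proved without the
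Poincar\'e conjecture. Such a proof would have to use more about $X$ than its
simple connectivity. Indeed, if $X=M$ is a homotopy $3$-sphere and $f$ is the
identity, then factoring $f$ through a subset of $S^3$ amounts to proving that
$M$ is $S^3$.

\begin{thebibliography}{NOPP19}

\bibitem[BN17]{BN17}
H.~U. Boden and M.~Nagel, \emph{Concordance group of virtual knots},
Proc. Amer. Math. Soc. \textbf{145} (2017), 5451--5461; arXiv:1606.06404.

\bibitem[CKS02]{CKS02}
J.~S. Carter, S.~Kamada, and M.~Saito, \emph{Stable equivalence of knots on
surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications \textbf{11}
(2002), 311--322.

\bibitem[FHLM06]{FHLM06}
E.~Flapan, H.~Howards, D.~Lawrence, and B.~Mellor, \emph{Intrinsic linking and
knotting of graphs in arbitrary $3$-manifolds}, Algebr. Geom. Topol. \textbf{6}
(2006), 1025--1035.

\bibitem[GPV00]{GPV00}
M.~Goussarov, M.~Polyak, and O.~Viro, \emph{Finite-type invariants of classical
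and virtual knots}, Topology \textbf{39} (2000), 1045--1068.

\bibitem[HRS89]{HRS89}
J.~Hass, H.~Rubinstein, and P.~Scott, \emph{Compactifying coverings of closed
$3$-manifolds}, J. Differential Geom. \textbf{30} (1989), 817--832.

\bibitem[Hir76]{Hi76}
M.~W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33,
Springer, 1976.

\bibitem[How81]{Ho81}
J.~Howie, \emph{On pairs of $2$-complexes and systems of equations over groups},
J. Reine Angew. Math. \textbf{324} (1981), 165--174.

\bibitem[Kau99]{Ka99}
L.~H. Kauffman, \emph{Virtual knot theory}, European J. Combin. \textbf{20}
(1999), 663--690.

\bibitem[Kau15]{Ka15}
L.~H. Kauffman, \emph{Virtual knot cobordism}, New ideas in low dimensional
topology, Ser. Knots Everything 56, World Scientific, 2015, 335--377.

\bibitem[KR21]{KR21}
M.~R. Klug and B.~M. Ruppik, \emph{Deep and shallow slice knots in
$4$-manifolds}, Proc. Amer. Math. Soc. Ser. B \textbf{8} (2021), 204--218.

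\bibitem[Man13]{Ma13}
V.~O. Manturov, \emph{Parity and projection from virtual knots to classical
knots}, J. Knot Theory Ramifications \textbf{22} (2013), 1350044;
arXiv:1011.4640.

\bibitem[MT07]{MT07}
J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay
Mathematics Monographs 3, Amer. Math. Soc., 2007.

\bibitem[NOPP19]{NOPP19}
M.~Nagel, P.~Orson, J.~Park, and M.~Powell, \emph{Smooth and topological almost
concordance}, Int. Math. Res. Not. IMRN (2019), 7324--7355; arXiv:1707.01147.

\bibitem[Pal60]{Pa60}
R.~S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc.
\textbf{11} (1960), 274--277.

\bibitem[Pap57]{Pa57}
C.~D. Papakyriakopoulos, \emph{On Dehn's lemma and the asphericity of knots},
Ann. of Math. (2) \textbf{66} (1957), 1--26.

\bibitem[PWY26]{PWY26}
J.~Park, Z.~Wu, and J.~Yang, \emph{Local knots, $\nu^+$-sharp knots, and
rational slice genus}, preprint, 2026; arXiv:2603.18619.

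\bibitem[Tur08]{Tu08}
V.~Turaev, \emph{Cobordism of knots on surfaces}, J. Topol. \textbf{1} (2008),
285--305.

\end{thebibliography}

\end{document}
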